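\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Partial Waves and the Ionization Threshold in
Non-Relativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Griesemer's theorem on atoms
and molecules coupled to quantized radiation: the ionization threshold
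defined by cluster energies equals the least energy of states supported
far from the nuclei, and spectral subspaces below it are exponentially
localized. Distant clusters are decoupled by sorting the photons into
low and high partial waves. This operation commutes with the field
energy, so the proof needs no infrared cutoff, no bound on the photon
number and no localization of photons in space. Exponential decay
follows, with an explicit constant, from Agmon's identity applied to the
least localized vectors of the spectral subspace. The hypotheses and the
decay rate are those of the original theorem.
\end{abstract}

\section{Introduction}

An atom whose energy is too low for ionization keeps its electrons close
to the nucleus. Once the atom is coupled to the radiation field, its
spectrum has no isolated eigenvalues, and this fact has to be expressed
as a property of whole spectral subspaces. Griesemer \cite{Gr} proved it
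in this form for all values of the coupling constant and of the
ultraviolet cutoff, building on his work with Lieb and Loss \cite{GLL}.
The aim of the present paper is a simpler proof.

Let $H_N$ be the Hamiltonian of $N$ electrons interacting with static
nuclei and with the quantized field, and let $H_N^0$ be obtained from it
by removing the nuclei. Write $E_N$ and $E_N^0$ for the infima of their
spectra, with $E_0=0$. The cheapest way to break up the system has the
energy
\[
  \tau(H_N)=\min_{1\le N'\le N}\{E_{N-N'}+E^0_{N'}\}.
\]
In units where the electron mass is $1/2$, the theorem states that
\begin{equation}\label{int:decay}
  \big\|e^{\beta|X|}E_\lambda(H_N)\big\|<\infty
  \qquad\text{if}\quad \lambda+\beta^2<\tau(H_N).
\end{equation}
Here $X\in\R^{3N}$ is the electron configuration and $E_\lambda(H_N)$ is
the spectral projection for $(-\infty,\lambda]$. As in \cite{Gr}, the
proof passes through a second threshold $\Sigma(H_N)$, the limit as
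$R\to\infty$ of the least energy of states supported in $|X|\ge R$. One
shows that there is exponential decay below $\Sigma(H_N)$, and that
$\Sigma(H_N)=\tau(H_N)$. We give a new argument for each part.

For the first part, let $\Pi=E_\lambda(H_N)$ and let $F(X)$ be a bounded
weight. Agmon's estimate for an eigenfunction $\ph$ uses the eigenvalue
equation only to get $\Rea\sprod{F^2\ph}{H_N\ph}\le\lambda\|F\ph\|^2$.
The same inequality holds if $\ph\in\Ran\Pi$ is an eigenvector of
$\Pi F^2\Pi$ instead. Vectors that nearly attain the norm $\|F\Pi\|$ are
approximate eigenvectors of this operator, and they are the only vectors
that need to be estimated.

The difficulty in the second part is that two distant clusters share one
radiation field, while in $E_{N-N'}+E^0_{N'}$ each has a field of its
own. The photons must therefore be divided between the clusters. We
divide them according to their angular dependence. Up to a small error,
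electrons in a fixed ball interact with finitely many partial waves
only, and a sufficiently remote electron hardly interacts with these. A
projection onto partial waves commutes with the photon energy $|k|$, so
the field energy splits exactly. The result is a single comparison,
Lemma~\ref{lm:decouple}, which gives both $\Sigma\le\tau$ and
$\Sigma\ge\tau$.

The earlier proofs divide the photons by position. In \cite{Gr} the
inequality $\Sigma\ge\tau$ rests on a localization theorem from the
appendix of \cite{GLL}. Its error term contains the photon number, so an
infrared cutoff is introduced and later removed. The reverse inequality
needs a separate construction with spatially localized photons. Panati
\cite{Pa} follows the same route for the Nelson model. Lieb and Loss
\cite{LL} localize the photons of trial states without an infrared
cutoff, using a smooth ultraviolet cutoff and specific polarization
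vectors. Their estimates are quantitative and prove binding, which our
argument does not. For the decay of spectral subspaces, the method of
\cite{Gr} goes back to Bach, Fr\"ohlich and Sigal \cite{BFS}. It
combines a comparison operator, weighted resolvent bounds and the
Helffer--Sj\"ostrand formula; see \cite{KM} for a streamlined version in
relativistic models.

Several ingredients of our proof are borrowed. The abstract setting is
that of \cite{Gr}, the threshold $\Sigma$ is modelled on Persson's
formula \cite{Pe}, and the exponential weights are Agmon's \cite{Ag}.
The passage from eigenvectors to spectral subspaces is in the spirit of
the operator norm bounds of Davis and Kahan \cite{DK}. Splitting a field
by mapping it into two copies of Fock space is the method of
Derezi\'nski and G\'erard \cite{DG}, also used in \cite{GLL}. The
electrons are localized by the IMS formula \cite{CFKS} and a standard
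pigeonhole argument. To our knowledge, partial waves have not been used
for this splitting before.

Section~\ref{sec:abs} proves the abstract decay estimate.
Section~\ref{sec:qed} defines the model and states the results for it,
and Section~\ref{sec:proofs} proves that the thresholds agree. Two
appendices supply the elementary form estimates and the Fock space
notation. No result of the papers cited above is assumed.

\section{The Abstract Decay Estimate}\label{sec:abs}

Let $\mathcal K$ be a Hilbert space, and let $\HH$ be a closed subspace
of $L^2(\R^n)\otimes\mathcal K$ that is invariant under multiplication by
bounded measurable functions of $|x|$. Let $q$ be a closable quadratic
form, bounded from below, on a dense subspace $D\subset\HH$. We write
$q(\ph)=q(\ph,\ph)$ and keep the letter $q$ for the closure. The
associated self-adjoint operator is $H$, with form domain $Q(H)$.

Call $f\in C^\infty(\R^n;\R)$ \emph{admissible} if it is radial and if
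$f$ and $\nabla f$ are bounded. We assume that for every admissible $f$
there are constants $a,b$ such that, for all $\ph\in D$,
\begin{itemize}
\item[(i)] $f\ph\in D$,
\item[(ii)] $|q(f\ph)|\le a\,q(\ph)+b\|\ph\|^2$,
\item[(iii)] $q(f\ph)=\Rea q(f^2\ph,\ph)+\big\||\nabla f|\ph\big\|^2$.
\end{itemize}
The numbers
\[
  \Sigma_R=\inf\{q(\ph):\ \ph\in D,\ \|\ph\|=1,\
  \ph(x)=0\text{ for }|x|<R\}
\]
increase with $R>0$ to a limit $\Sigma\in(-\infty,\infty]$.

\begin{theorem}[Exponential decay]\label{thm:abs}
Assume (i)--(iii). If $\lambda,\beta\in\R$ and $\lambda+\beta^2<\Sigma$,
then $e^{\beta|x|}E_\lambda(H)$ is bounded. More precisely, if
$0\le\beta<\kappa$ and $\lambda+\kappa^2\le\Sigma_R$, then
\begin{equation}\label{eq:explicit}
  \big\|e^{\beta|x|}E_\lambda(H)\big\|
  \le\frac{\kappa}{\kappa-\beta}\,e^{\beta R}.
\end{equation}
\end{theorem}

\begin{proof}
The case $\beta<0$ is trivial. If $\beta\ge0$ and
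$\lambda+\beta^2<\Sigma$, then suitable $\kappa$ and $R$ exist, so it is
enough to prove \eqref{eq:explicit}. We may assume that
$\Pi=E_\lambda(H)$ is not zero.

Take $\theta\in C_0^\infty((R,\infty);[0,1])$ and put
\[
  F(x)=\exp\Big(\beta\int_0^{|x|}\theta(t)\,dt\Big)-1 .
\]
This function is admissible, vanishes for $|x|\le R$, and satisfies
$|\nabla F|\le\beta(F+1)$. By (iii) and the definition of $\Sigma_R$,
\begin{equation}\label{eq:agmon}
  (\lambda+\kappa^2)\|F\ph\|^2
  \le\Rea q(F^2\ph,\ph)+\beta^2\|(F+1)\ph\|^2
\end{equation}
for $\ph\in D$. By (i) and (ii), multiplication by $F^2$ is continuous on
$D$ in the form norm. Hence it preserves $Q(H)$, and \eqref{eq:agmon}
holds on $Q(H)$.

Let $M=\|F\Pi\|<\infty$ and choose unit vectors $\ph_j\in\Ran\Pi$ with
$\|F\ph_j\|\to M$. The bounded operator $B=M^2-\Pi F^2\Pi$ is
non-negative and $\sprod{\ph_j}{B\ph_j}\to0$. Therefore $B\ph_j\to0$.
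Since $H$ maps $\Ran\Pi$ boundedly into itself,
\[
  \Rea q(F^2\ph_j,\ph_j)=\Rea\sprod{\Pi F^2\Pi\ph_j}{H\ph_j}
  =M^2\sprod{\ph_j}{H\ph_j}+o(1)\le\lambda M^2+o(1).
\]
Insert this into \eqref{eq:agmon} and let $j\to\infty$. The result is
$\kappa M\le\beta(M+1)$, whence
\[
  \|(F+1)\Pi\|\le M+1\le\frac{\kappa}{\kappa-\beta}.
\]
Now let $\theta$ run through a sequence tending to $1$ pointwise on
$(R,\infty)$. Then $F+1\to e^{\beta(|x|-R)_+}$ pointwise, and Fatou's
lemma gives \eqref{eq:explicit}.
\end{proof}

\emph{Remarks.} (1) The threshold is sharp. Suppose that
$\lambda\ge\inf\sigma(H)$ and that
$\eps_R=\|1_{\{|x|\ge R\}}E_\lambda(H)\|$ tends to zero. The spectral
theorem gives $\Sigma_R\ge\lambda-(\lambda-\inf\sigma(H))\eps_R^2$, so
$\lambda\le\Sigma$.

(2) The value of $\Sigma$ does not change if $D$ is replaced in its
definition by any space between $D$ and $Q(H)$. Indeed, if $\ph\in Q(H)$
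vanishes for $|x|<R+1$, then $\ph=f\ph$ with an admissible $f$ vanishing
for $|x|<R$, and the inequality $q(f\ph)\ge\Sigma_R\|f\ph\|^2$ extends
from $D$ to $Q(H)$ by continuity.

\section{Electrons Coupled to the Radiation Field}\label{sec:qed}

Let $\F$ be the bosonic Fock space over $\h=L^2(\R^3;\C^2)$, let $H_f$ be
the field energy, and let $\Phi(h)=a(h)+a^*(h)$. The subspace
$\F_0\subset\F$ is spanned by states of finitely many photons with
compactly supported wave functions; see Appendix~\ref{app:fock}. Put
\[
  \CC_N=C_0^\infty\big(\R^{3N};(\C^2)^{\otimes N}\big)\otimes\F_0 ,
\]
where tensor products with $\F_0$ are always algebraic. The vectors of
$\CC_N$ that are antisymmetric in the electron positions and spins form a
dense subspace $\D_N$ of $\HH_N=\bigwedge^NL^2(\R^3;\C^2)\otimes\F$. The
support of a vector always means its support in $X=(x_1,\dots,x_N)$.

On $\D_N$ the Hamiltonian is
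\begin{equation}\label{eq:ham}
  \tilde H_N=\sum_{j=1}^N\Big\{\big(p_j+\sqrt\alpha A(x_j)\big)^2
  +\frac g2\sqrt\alpha\,\sigma_j\cdot B(x_j)\Big\}+V+H_f ,
\end{equation}
with $p_j=-i\nabla_{x_j}$, Pauli matrices $\sigma_j$, and arbitrary
$\alpha\ge0$, $g\in\R$. The vector potential and its curl are given by
\[
  \sqrt\alpha A_\nu(x)=\Phi(G_x^\nu),\qquad
  \frac g2\sqrt\alpha B_\nu(x)=\Phi(G_x^{\nu+3}),\qquad\nu=1,2,3,
\]
where, for the polarizations $\mu=1,2$,
\begin{align*}
  (G_x^1,G_x^2,G_x^3)(k,\mu)&=\sqrt\alpha\,|k|^{-1/2}\,
    1_{\{|k|\le\Lambda\}}\,\eps_\mu(k)\,e^{-ik\cdot x},\\
  (G_x^4,G_x^5,G_x^6)(k,\mu)&=-\tfrac{ig}{2}\,
    k\wedge(G_x^1,G_x^2,G_x^3)(k,\mu).
\end{align*}
Here $\Lambda<\infty$, and $\eps_1(k),\eps_2(k)$ is any measurable choice
of an orthonormal basis of $k^\perp$. All we use about the coupling
functions is that
\begin{equation}\label{eq:G}
  G_x^\nu=e^{-ik\cdot x}G_0^\nu\quad\text{and}\quad
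  \|G_0^\nu\|_\omega<\infty,\qquad
  \|h\|_\omega^2:=\int\big(1+|k|^{-1}\big)|h(k)|^2\,d^3k .
\end{equation}
By dominated convergence, $x\mapsto G^\nu_x$ is continuous in this norm.

The potential $V$ is symmetric in $x_1,\dots,x_N$ and satisfies
\begin{itemize}
\item[(H1)] $V\in L^2_{\rm loc}(\R^{3N};\R)$, and for every $\eps>0$ there
is a $C_\eps$ with $V_-\le\eps(-\Delta)+C_\eps$ as forms on
$C_0^\infty(\R^{3N})$.
\end{itemize}
It is convenient to allow other couplings and potentials. For a family
$K=(K_j^\nu)$ of $\h$-valued functions of $X$, continuous and bounded in
$\|\cdot\|_\omega$, and for a real $W\in L^2_{\rm loc}(\R^{3N})$, define
on $\CC_N$
\begin{equation}\label{eq:form}
\begin{split}
  q[K,W](\psi)={}&\sum_{j=1}^N\sum_{\nu=1}^3
  \Big\{\big\|(p_{j,\nu}+\Phi(K_j^\nu))\psi\big\|^2
  +\sprod{\psi}{\sigma_{j,\nu}\Phi(K_j^{\nu+3})\psi}\Big\}\\
  &+\sprod{\psi}{(W+H_f)\psi}.
\end{split}
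\end{equation}
Errors will be measured by
\[
  \|\psi\|_+^2=q[0,1](\psi)=\|\nabla\psi\|^2+\sprod{\psi}{(H_f+1)\psi}.
\]

Let $q_N=q[K,V]$ with $K_j=G_{x_j}$. On $\D_N$ this is the form of the
symmetric operator $\tilde H_N$. It is bounded from below by
Lemma~\ref{lm:forms}(b), and hence closable. Let $H_N$ be the Friedrichs
extension of $\tilde H_N$, and let $\Sigma_R(H_N)$ and $\Sigma(H_N)$ be the
thresholds of Section~\ref{sec:abs} for $q=q_N$ and $D=\D_N$. By
Remark~(2), the operator domain $D(H_N)$ would give the same
$\Sigma(H_N)$.

\begin{theorem}[Exponential decay in QED]\label{thm:qed}
Under (H1), the operator $e^{\beta|X|}E_\lambda(H_N)$ is bounded whenever
$\lambda+\beta^2<\Sigma(H_N)$.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:abs}. An admissible $f$ is
smooth and symmetric in the electrons, which gives (i). Multiplication by
$f$ increases $\|\psi\|_+^2+\sprod{\psi}{V_+\psi}$ by at most a constant
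factor, so (ii) follows from Lemma~\ref{lm:forms}(b). Property (iii) is
Lemma~\ref{lm:forms}(c).
\end{proof}

To speak of clusters we assume in addition that
\begin{itemize}
\item[(H2)] $V(X)=\sum_jv(x_j)+\sum_{i<j}w(x_i-x_j)$, where
$v,w\in L^2_{\rm loc}(\R^3;\R)$ tend to zero at infinity.
\end{itemize}
For $N\ge2$ the symmetry of $V$ forces $w$ to be even. For $n\le N$ define
$\tilde H_n$ by \eqref{eq:ham} with the same $v$ and $w$, and define
$\tilde H_n^0$ by setting $v=0$. Let $E_n$ and $E^0_n$ be the infima of
their expectation values over unit vectors of $\D_n$. In particular
$\D_0=\F_0$, $\tilde H_0=H_f$ and $E_0=0$. The proof below shows that these
infima are finite, so they are the bottoms of the spectra of the
Friedrichs extensions $H_n$ and $H_n^0$.

\begin{theorem}[Equality of the thresholds]\label{thm:thresholds}
Under (H1) and (H2),
\[
  \Sigma(H_N)=\tau(H_N)=\min_{1\le N'\le N}\{E_{N-N'}+E_{N'}^0\}.
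\]
\end{theorem}

Theorems~\ref{thm:qed} and \ref{thm:thresholds} together give
\eqref{int:decay}.

\section{Decoupling by Partial Waves}\label{sec:proofs}

We first find a subspace of $\h$ that separates the photons seen by
nearby electrons from those seen by remote ones.

\begin{lemma}\label{lm:waves}
For all $r,\eta>0$ there is an orthogonal projection $P$ in $\h$,
commuting with all bounded functions of $|k|$, such that for
$\nu=1,\dots,6$
\[
  \sup_{|x|\le r}\|(1-P)G_x^\nu\|_\omega\le\eta,\qquad
  \lim_{|x|\to\infty}\|PG_x^\nu\|_\omega=0 .
\]
\end{lemma}

\begin{proof}
Write $k=t\theta$ with $t>0$ and $\theta\in S^2$. Let $(Y_l)_{l\ge1}$ be
an orthonormal basis of $L^2(S^2;\C^2)$, for instance one made of
spherical harmonics. Let $P_L$ act on the variable $\theta$, for each
fixed $t$, as the projection onto the span of $Y_1,\dots,Y_L$. It commutes
with functions of $|k|$, and so it is a contraction for
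$\|\cdot\|_\omega$. Dropping the index $\nu$, set
\[
  c_l(x,t)=\int_{S^2}e^{-it\theta\cdot x}\,
  \overline{Y_l(\theta)}\cdot G_0(t\theta)\,d\theta .
\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
  \|P_LG_x\|_\omega^2=\sum_{l\le L}\int_0^\infty|c_l(x,t)|^2(t^2+t)\,dt,
\end{equation}
and $\|(1-P_L)G_x\|_\omega^2$ is the corresponding sum over $l>L$. Thus
the continuous functions $x\mapsto\|(1-P_L)G_x\|_\omega$ decrease to zero
as $L\to\infty$. By Dini's theorem they do so uniformly on $|x|\le r$. We
fix $L$ so large that $P=P_L$ satisfies the first claim for all $\nu$.

For the second claim we use that
\begin{equation}\label{eq:RL}
  \lim_{|\xi|\to\infty}\int_{S^2}e^{-i\theta\cdot\xi}u(\theta)\,d\theta=0
  \qquad\text{for all }u\in L^1(S^2).
\end{equation}
Indeed, for $u(\theta)=e^{i\theta\cdot y}$ the integral is
$4\pi\sin|y-\xi|/|y-\xi|$. By the Stone--Weierstrass theorem these
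functions span a dense subspace of $C(S^2)$, hence of $L^1(S^2)$, and the
integral is bounded by $\|u\|_1$. By \eqref{eq:RL}, $c_l(x,t)\to0$ as
$|x|\to\infty$ for almost every $t>0$. Moreover
$|c_l(x,t)|\le\|G_0(t\,\cdot)\|_{L^2(S^2)}$. By \eqref{eq:G} and dominated
convergence, each of the $L$ integrals in \eqref{eq:parseval} tends to
zero.
\end{proof}

Next we add a second species of photons. That is, we replace $\h$ by
$\h\oplus\h$, the Fock space by $\F(\h\oplus\h)=\F\otimes\F$, and $\CC_N$
by $\CC_N\otimes\F_0$. The definitions of $q[K,W]$ and $\|\cdot\|_+$ carry
over, with $H_f$ the energy of both species. We shall compare two forms on
$\CC_N\otimes\F_0$.

The first is $\hat q=q[\hat K,V]$ with $\hat K_j=G_{x_j}\oplus0$. Here the
new photons are free. If $\psi=\sum_m\ph_m\otimes e_m$ is a finite sum with
$\ph_m\in\CC_N$ and orthonormal $e_m\in\F_0$, and if $\ph\in\CC_N$, then
\begin{equation}\label{eq:spare}
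  \hat q(\psi)\ge\sum_mq_N(\ph_m),\qquad
  \hat q(\ph\otimes\Omega)=q_N(\ph),
\end{equation}
because the energy of the new photons is non-negative and vanishes on the
vacuum $\Omega$.

The second form depends on a set $I\subset\{1,\dots,N\}$ of $N'\ge1$
remote electrons. It is $q_I=q[K^I,V_I]$, where
\[
  K^I_j=\begin{cases}G_{x_j}\oplus0,&j\notin I,\\
                     0\oplus G_{x_j},&j\in I,\end{cases}
  \qquad
  V_I=V-\sum_{i\in I}v(x_i)-\sum_{i\in I,\,j\notin I}w(x_i-x_j).
\]
Now each cluster has its own field, and $q_I$ is the form of
$\tilde H_{N-N'}\otimes1+1\otimes\tilde H^0_{N'}$. Call $\psi$
\emph{$I$-antisymmetric} if it is antisymmetric under the permutations
that preserve $I$. For such $\psi$,
\begin{equation}\label{eq:cluster}
  q_I(\psi)\ge(E_{N-N'}+E^0_{N'})\|\psi\|^2 .
\end{equation}
To see this, fix the positions and spins of one cluster and take a
component along an orthonormal basis of its Fock space. What remains is a
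vector of $\D_{N-N'}$, respectively $\D_{N'}$. Apply the definition of
$E_{N-N'}$, respectively $E^0_{N'}$, and then sum and integrate.

Up to a unitary transformation, the two forms nearly agree on the set
\[
  Z_I(r,s)=\{X:\ |x_j|\le r\text{ for }j\notin I,\quad
  |x_j|\ge s\text{ for }j\in I\}.
\]

\begin{lemma}\label{lm:decouple}
For all $r,\delta>0$ there are an $s>r$ and a unitary $\U=\U^{-1}$ on
$\F\otimes\F$, which preserves $\F_0\otimes\F_0$ and commutes with $H_f$,
such that
\[
  |\hat q(\psi)-q_I(\U\psi)|\le\delta\|\psi\|_+^2
\]
for all $I\ne\emptyset$ and all $\psi\in\CC_N\otimes\F_0$ supported in
$Z_I(r,s)$.
\end{lemma}

Since $\U$ acts on the photons only and commutes with $H_f$, it preserves
supports, permutation symmetries and the norm $\|\cdot\|_+$.

\begin{proof}
Let $\eta>0$, take $P$ from Lemma~\ref{lm:waves}, and put $P^\perp=1-P$.
On $\h\oplus\h$ let
\[
  U=\begin{pmatrix}P&P^\perp\\P^\perp&P\end{pmatrix}.
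\]
This operator exchanges the high partial waves of the two species. It
satisfies $U=U^*=U^{-1}$ and commutes with functions of $|k|$. In
particular it preserves $\|\cdot\|_\omega$ and compactness of supports in
$k$. Hence $\U=\Gamma(U)$ has the stated invariance properties, and by
\eqref{eq:Gamma}
\[
  q_I(\U\psi)=q[UK^I,V_I](\psi).
\]
The couplings of this form differ from those of $\hat q$ by
\[
  UK_j^I-\hat K_j=
  \begin{cases}
    (-P^\perp G_{x_j})\oplus P^\perp G_{x_j},&j\notin I,\\
    (-PG_{x_j})\oplus PG_{x_j},&j\in I .
  \end{cases}
\]
If $s$ is large, then by Lemma~\ref{lm:waves} all components of these
differences have $\|\cdot\|_\omega$-norm at most $2\eta$ on $Z_I(r,s)$. On
this set $|x_i|\ge s$ and $|x_i-x_j|\ge s-r$ for $i\in I$, $j\notin I$. So
by (H2) we also have $|V-V_I|\le2\eta$ there, if $s$ is large.
Lemma~\ref{lm:forms}(a) now gives
$|\hat q(\psi)-q_I(\U\psi)|\le2C\eta\|\psi\|_+^2$, where $C$ depends only
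on $N$ and $\max_\nu\|G^\nu_0\|_\omega$. Choose $\eta=\delta/(2C)$.
\end{proof}

\begin{proof}[Proof of $\Sigma(H_N)\le\tau(H_N)$]
Fix $1\le N'\le N$, unit vectors $\ph_0\in\D_{N-N'}$ and
$\ph_\infty\in\D_{N'}$, and numbers $R,\delta>0$. Let
$I=\{N-N'+1,\dots,N\}$. Choose $r>0$ such that all $|x_j|\le r$ on the
support of $\ph_0$, and take $s$ and $\U$ from Lemma~\ref{lm:decouple}.
The translations
\[
  (T_y\ph_\infty)(x_1,\dots,x_{N'})
  =\Gamma(e^{-ik\cdot y})\,\ph_\infty(x_1-y,\dots,x_{N'}-y)
\]
preserve $\D_{N'}$, the norms $\|\cdot\|$ and $\|\cdot\|_+$, and, by
\eqref{eq:G} and \eqref{eq:Gamma}, the form of $\tilde H^0_{N'}$. For large
$|y|$ the $I$-antisymmetric unit vector
\[
  \psi=\U(\ph_0\otimes T_y\ph_\infty)\in\CC_N\otimes\F_0
\]
is supported in $Z_I(r,s)\cap\{|X|\ge R\}$. By Lemma~\ref{lm:decouple},
\begin{equation}\label{eq:upper}
  \hat q(\psi)\le\sprod{\ph_0}{\tilde H_{N-N'}\ph_0}
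  +\sprod{\ph_\infty}{\tilde H^0_{N'}\ph_\infty}
  +\delta\|\ph_0\otimes\ph_\infty\|_+^2 .
\end{equation}

Up to a constant factor, the antisymmetrization of $\psi$ is a sum of
signed, permuted copies of $\psi$, one in each of the sets $Z_{I'}(r,s)$
with $|I'|=N'$. These closed sets are disjoint because $s>r$, and $\hat q$
is local in $X$ and permutation invariant. So the normalized
antisymmetrization $\Psi\in\D_N\otimes\F_0$ satisfies
$\hat q(\Psi)=\hat q(\psi)$. Write $\Psi=\sum_m\ph_m\otimes e_m$ as in
\eqref{eq:spare}. Each $\ph_m$ belongs to $\D_N$ and vanishes for $|X|<R$,
so $\hat q(\Psi)\ge\Sigma_R(H_N)$.

Thus $\Sigma_R(H_N)$ is bounded by the right side of \eqref{eq:upper}. Let
$\delta\to0$ and $R\to\infty$, and then take the infimum over $\ph_0$ and
$\ph_\infty$. This gives $\Sigma(H_N)\le E_{N-N'}+E^0_{N'}$. Since
$\Sigma(H_N)>-\infty$, it also shows that both cluster energies are
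finite.
\end{proof}

\begin{proof}[Proof of $\Sigma(H_N)\ge\tau(H_N)$]
Fix $0<\delta\le1$. Starting from a number $r_0>0$, define $s_m$ and
$r_{m+1}$ for $m=0,\dots,N$ as follows: $s_m$ and $\U_m$ are given by
Lemma~\ref{lm:decouple} with $r=2r_m$, and $r_{m+1}=2s_m$. Pick
$\chi\in C^\infty(\R^3;[0,1])$ with $\chi(x)=1$ for $|x|\le1$ and
$\chi(x)=0$ for $|x|\ge2$. For $0\le m\le N$ and
$I\subset\{1,\dots,N\}$ let
\[
  u_{m,I}(X)=\prod_{j\notin I}\chi(x_j/r_m)
             \prod_{j\in I}\big(1-\chi(x_j/s_m)\big).
\]
This function is supported in $Z_I(2r_m,s_m)$.

For every $X$, one of the $N+1$ disjoint shells $r_m<|x|<r_{m+1}$ contains
no electron. For this $m$ and $I=\{j:|x_j|\ge r_{m+1}\}$ we have
$u_{m,I}(X)=1$. The vector $u=(u_{m,I})$ therefore has Euclidean length
$|u|\ge1$, and the smooth functions $J_{m,I}=u_{m,I}/|u|$ satisfy
\[
  \sum J_{m,I}^2=1,\qquad
  \sum|\nabla J_{m,I}|^2\le\sum|\nabla u_{m,I}|^2
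  \le\frac{(N+1)2^NN\|\nabla\chi\|_\infty^2}{r_0^2}.
\]
Here we used that the derivative of $u\mapsto u/|u|$ has norm at most $1$
where $|u|\ge1$. We choose $r_0$ so that the last expression is at most
$\delta$. Since $|u|$ is symmetric in the electrons, $J_{m,I}$ is
invariant under the permutations that preserve $I$.

Let $R>2\sqrt N\,r_N$, let $\ph\in\D_N$ be a unit vector vanishing for
$|X|<R$, and put $\ph_{m,I}=J_{m,I}\ph$. Then $\ph_{m,\emptyset}=0$. For
$I\neq\emptyset$ the vector $\U_m(\ph_{m,I}\otimes\Omega)$ is
$I$-antisymmetric. Hence \eqref{eq:spare}, Lemma~\ref{lm:decouple} and
\eqref{eq:cluster} give
\[
  q_N(\ph_{m,I})=\hat q(\ph_{m,I}\otimes\Omega)
  \ge\tau(H_N)\|\ph_{m,I}\|^2-\delta\|\ph_{m,I}\|_+^2 .
\]
Summing Lemma~\ref{lm:forms}(c) over $f=J_{m,I}$, for the forms $q_N$ and
$q[0,1]$, yields the IMS bounds
\[
  \sum q_N(\ph_{m,I})\le q_N(\ph)+\delta,\qquad
  \sum\|\ph_{m,I}\|_+^2\le\|\ph\|_+^2+\delta .
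\]
As $\delta\le1\le\|\ph\|_+^2$, it follows that
$q_N(\ph)\ge\tau(H_N)-3\delta\|\ph\|_+^2$. By Lemma~\ref{lm:forms}(b),
$\|\ph\|_+^2\le Cq_N(\ph)+C^2$ with $C$ independent of $\ph$ and $\delta$.
Taking the infimum over $\ph$, we conclude that
\[
  \Sigma(H_N)\ge\Sigma_R(H_N)
  \ge\frac{\tau(H_N)-3C^2\delta}{1+3C\delta}.
\]
Letting $\delta\to0$ completes the proof of Theorem~\ref{thm:thresholds}.
\end{proof}

\appendix

\section{Form Estimates}\label{app:forms}

The following lemma holds for one or two species of photons, that is, for
$\psi\in\CC_N$ or $\psi\in\CC_N\otimes\F_0$.

\begin{lemma}\label{lm:forms}
Let $K,K'$ and $W,W'$ be couplings and potentials as in \eqref{eq:form},
and suppose that all components of $K$ and $K'$ are bounded by $\gamma$ in
$\|\cdot\|_\omega$.
\begin{itemize}
\item[(a)] If $\|K_j^\nu-K_j'^{\,\nu}\|_\omega\le\eta$ for all $j,\nu$ and
$|W-W'|\le\eta$ on $\supp\psi$, then
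\[
  \big|q[K,W](\psi)-q[K',W'](\psi)\big|\le C\eta\|\psi\|_+^2,
\]
where $C$ depends only on $N$ and $\gamma$.
\item[(b)] If $W$ satisfies (H1), then there is a $C\ge1$ such that, for
all $\psi$ and with $n(\psi)=\|\psi\|_+^2+\sprod{\psi}{W_+\psi}$,
\[
  C^{-1}n(\psi)-C\|\psi\|^2\le q[K,W](\psi)\le C\,n(\psi).
\]
\item[(c)] For $q=q[K,W]$ and $f\in C^\infty(\R^{3N};\R)$,
\[
  q(f\psi)=\Rea q(f^2\psi,\psi)+\big\||\nabla f|\psi\big\|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We apply the field bound \eqref{eq:field} at each fixed $X$. Let
$S=p_{j,\nu}+\Phi(K_j^\nu)$, and let $S'$ be the same operator for $K'$.

(a) Both $\|S\psi\|$ and $\|S'\psi\|$ are at most
$(1+2\gamma)\|\psi\|_+$, while $\|(S-S')\psi\|\le2\eta\|\psi\|_+$. Hence
\[
  \big|\|S\psi\|^2-\|S'\psi\|^2\big|\le4(1+2\gamma)\eta\|\psi\|_+^2 .
\]
Each spin term changes by at most $2\eta\|\psi\|\|\psi\|_+$, and the
potential term by at most $\eta\|\psi\|^2$.

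(b) By \eqref{eq:field} and the triangle inequality, the sum
$\sum_{j,\nu}\|S\psi\|^2+\sprod{\psi}{(H_f+1)\psi}$ is bounded above and
below by positive multiples of $\|\psi\|_+^2$. The spin terms are at most
$6N\gamma\|\psi\|\|\psi\|_+$ in absolute value. So they are bounded by
$\eps\|\psi\|_+^2+C_\eps\|\psi\|^2$ for every $\eps>0$. The same is true of
$\sprod{\psi}{W_-\psi}$, by (H1) applied to the components of $\psi$.
Choosing $\eps$ small gives the claim.

(c) With $\partial=\partial/\partial x_{j,\nu}$ we have
$Sf\psi=fS\psi-i(\partial f)\psi$. Therefore
\[
  \|Sf\psi\|^2-\|(\partial f)\psi\|^2
  =\|fS\psi\|^2+2\Rea\sprod{-i(\partial f)\psi}{fS\psi}
  =\Rea\sprod{Sf^2\psi}{S\psi}.
\]
The remaining operators in \eqref{eq:form} commute with $f$.
\end{proof}

\section{Fock Space Notation}\label{app:fock}

For $\mathfrak k=\h$ or $\mathfrak k=\h\oplus\h=L^2(\R^3;\C^4)$, let
$\F(\mathfrak k)=\bigoplus_{n\ge0}\otimes_s^n\mathfrak k$, with vacuum
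$\Omega$. The creation and annihilation operators satisfy
$[a(h),a^*(h')]=\sprod{h}{h'}$. The subspace $\F_0(\mathfrak k)$ is the
linear span of the vectors $a^*(h_1)\cdots a^*(h_n)\Omega$ with $n\ge0$ and
compactly supported $h_i$. On the $n$-photon subspace, $H_f$ is
multiplication by $|k_1|+\dots+|k_n|$.

The Cauchy--Schwarz inequality gives
$\|a(h)\psi\|\le\||k|^{-1/2}h\|\,\|H_f^{1/2}\psi\|$, and the commutation
relation gives $\|a^*(h)\psi\|^2=\|a(h)\psi\|^2+\|h\|^2\|\psi\|^2$. Hence
\begin{equation}\label{eq:field}
  \|\Phi(h)\psi\|\le2\|h\|_\omega\,\|(H_f+1)^{1/2}\psi\|,
  \qquad\psi\in\F_0(\mathfrak k).
\end{equation}

For a unitary $U$ on $\mathfrak k$, the unitary $\Gamma(U)$ acts as
$U\otimes\dots\otimes U$ on each $n$-photon subspace and fixes $\Omega$. It
satisfies
\begin{equation}\label{eq:Gamma}
  \Gamma(U)\Phi(h)\Gamma(U)^*=\Phi(Uh),
\end{equation}
and it commutes with $H_f$ if $U$ commutes with the functions of $|k|$.

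Finally, $\F(\h\oplus\h)$ is identified with $\F\otimes\F$ by the unitary
that takes $\Omega$ to $\Omega\otimes\Omega$ and $a^*(h\oplus h')$ to
$a^*(h)\otimes1+1\otimes a^*(h')$. It takes $\F_0(\h\oplus\h)$ to
$\F_0\otimes\F_0$ and the field energy to $H_f\otimes1+1\otimes H_f$.

\end{document}
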